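# Exact statistics of quasiparticle anisotropy and spin across the spin-orbit crossover in ferromagnetic metal nanoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a random-matrix model of a ferromagnetic metal nanoparticle that retains both spin bands and treats spin-orbit scattering to all orders. We obtain the joint distribution of the spin of a quasiparticle level and of its torque, the derivative of its energy with respect to the magnetization direction. The result holds for any spin-orbit strength and any ratio of the majority and minority level spacings. At weak coupling the root-mean-square torque grows as the 3/2 power of the spin-orbit strength, and so is inaccessible to perturbation theory. The torques of any two levels are anticorrelated, and their covariances obey an exact sum rule. Anisotropy and spin approach their strong-coupling limits at particle sizes that differ by a factor set by the ratio of the level spacings, about five for cobalt.

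## I. Introduction

Tunneling spectroscopy can resolve individual quantum states of cobalt particles a few nanometers in size [1,2]. The resonances move irregularly when a magnetic field turns the magnetization. This behavior can be reproduced if the magnetic anisotropy changes appreciably when a single electron is added [3].

Cehovin, Canali and MacDonald [4] traced the effect to the orientation dependence of individual quasiparticle levels. In tight-binding clusters of up to 260 atoms they found a broad distribution of level anisotropies, with no measurable correlation between neighboring levels. They also argued for a wide crossover from weak to strong spin-orbit coupling between about 200 and 1000 atoms, a range that includes many of the measured particles.

Later analytical work has not covered this crossover. Usaj and Baranger [5] combined random spin-orbit matrix elements with second-order perturbation theory and equally spaced levels. Brouwer and Gorokhov [6] introduced a random-matrix model for a half metal, which has no spin-flip scattering, and estimated the mean-square torque of a level.

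At a fixed orientation, the half-metal model is the orthogonal-to-unitary crossover ensemble. Its eigenvector and level-velocity distributions are known [7–9]. A ferromagnet with two spin bands is harder, because the same interaction breaks orbital time-reversal symmetry and mixes two level sequences of different density. Eigenvectors of coupled systems have been treated for blocks that are already unitary [10] and, recently, for non-Hermitian Ginibre blocks [11]. We know of no solution in which both symmetries are broken gradually.

This article gives that solution. Its main result, Eqs. (9) and (13), is the exact joint distribution of the spin and torque of a level throughout the crossover. We start from the joint density of an eigenvalue and its eigenvector, as in Ref. [7]. We also use the idea of Ref. [8] that level velocities are Gaussian once the eigenvector is fixed. All our results are analytical.

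Section II defines the model. In Section III we explain why perturbation theory is insufficient and then derive the exact distribution. Section IV extracts its limits and discusses the dependence on electron number and particle size. Section V contains our conclusions.

## II. The Model

### A. Two-band Hamiltonian

We consider an irregular particle with a uniform exchange field along $\hat\Omega$. The exchange splitting is large, so the majority and minority states near the Fermi energy belong to different orbitals. Their mean spacings are $\delta_\uparrow$ and $\delta_\downarrow$, and $\delta^{-1}=\delta_\uparrow^{-1}+\delta_\downarrow^{-1}$.

The spin-orbit interaction between orbitals $b$ and $c$ is $i\vec A_{bc}\cdot\vec\sigma$, where $\vec A_{bc}=-\vec A_{cb}$ is real. We take its components for $b<c$ to be independent centered Gaussians of variance $w^2$. Matrix elements are then uncorrelated with energy differences, and their mean square is twice as large for opposite spins as for like spins. Both properties were observed numerically in Ref. [4]. The dimensionless couplings are

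$$a_\sigma=\frac{\pi w}{\delta_\sigma},\qquad \lambda=a_\uparrow+a_\downarrow=\frac{\pi w}{\delta}. \tag{1}$$

We set $w=1$ except where it is displayed.

Let $A^1,A^2,A^3$ be the components of $\vec A$ along a right-handed triad $(\hat e_1,\hat e_2,\hat\Omega)$. With $N$ orbitals in each band,

$$H(\hat\Omega)=\begin{pmatrix}H^0_\uparrow+iA^3_{\uparrow\uparrow}&A^2_{\uparrow\downarrow}+iA^1_{\uparrow\downarrow}\\ \text{h.c.}&H^0_\downarrow-iA^3_{\downarrow\downarrow}\end{pmatrix}. \tag{2}$$

The $H^0_\sigma$ are independent members of the Gaussian orthogonal ensemble (GOE). Their off-diagonal variance is $s_\sigma+1$, with $s_\sigma=N/a_\sigma^2$, and their diagonal variance is twice as large. As $N\to\infty$ this gives the spacings $\delta_\sigma$ at the Fermi energy $E=0$.

Equation (2) is our modeling assumption. It describes the fluctuating part of the level anisotropy and omits the systematic part due to shape and crystal structure.

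### B. Decomposition of the Hamiltonian

Write $H^0_\sigma$ as the sum of two independent GOE matrices, with off-diagonal variances $s_\sigma$ and 1. The second supplies the real part that the spin-conserving interaction lacks. At any fixed orientation we therefore have

$$H=S+X,\qquad S=S_\uparrow\oplus S_\downarrow. \tag{3}$$

Here $S_\sigma$ is a GOE matrix of variance $s_\sigma$. The matrix $X$ is an independent member of the Gaussian unitary ensemble (GUE) of size $M=2N$, with density proportional to $e^{-\mathrm{Tr}X^2/4}$.

## III. Spin-orbit interactions and the anisotropy of individual levels

We define the torque $\vec\tau_n=(\tau_{n1},\tau_{n2})$ by $\tau_{ni}=\partial\epsilon_n/\partial\theta_i$, where $\theta_i$ tilts $\hat\Omega$ toward $\hat e_i$.

### A. Second-order considerations

In the eigenbasis of $H^0$, the orientation-dependent part of the second-order level shift is

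$$\epsilon_n^{(2)}(\hat\Omega)=\sum_{b\ne n}\pm\frac{(\vec A_{nb}\cdot\hat\Omega)^2}{\epsilon^0_n-\epsilon^0_b}, \tag{4}$$

with the upper sign for like spins. Along a great circle this is a constant plus a second harmonic. For two directions separated by an angle $\theta$, it follows that

$$\epsilon_n^{(2)}(\hat\Omega')-\epsilon_n^{(2)}(\hat\Omega)=\tau_{n1}\sin\theta , \tag{5}$$

where the torque is taken along the arc at its midpoint. At this order, the anisotropy between perpendicular directions studied in Ref. [4] has the same distribution as one torque component.

Averaging $e^{ik\tau_{n1}}$ over $\vec A$ gives $\prod_b[1+4k^2/(\epsilon_n^0-\epsilon_b^0)^2]^{-1/2}$. The GOE averages of the like-spin and opposite-spin products are evaluated in Ref. [12]. For a level of spin $\sigma$ they yield

$$\langle e^{ik\tau_1}\rangle=\Big[xK_1(x)+\frac{x^2}{3}K_0(x)\Big]\,\frac2\pi\Big[x'K_0(x')+\int_{x'}^\infty K_0(t)\,dt\Big], \tag{6}$$

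where $x=2a_\sigma|k|$ and $x'=2a_{-\sigma}|k|$.

The second factor behaves as $1-2x'/\pi$ near zero. This cusp implies that the perturbative variance is infinite. The root-mean-square width therefore requires a calculation to all orders, even at weak coupling.

### B. Torques at arbitrary coupling

A tilt by $\theta_1$ changes $A^3$ by $\theta_1A^1$ and $A^1$ by $-\theta_1A^3$. Hence $\partial H/\partial\theta_1=iB$, where $B$ is real and antisymmetric, with blocks $A^1_{\uparrow\uparrow}$, $-A^3_{\uparrow\downarrow}$ and $-A^1_{\downarrow\downarrow}$. None of these blocks occurs in Eq. (2), so $B$ is independent of $H$. The corresponding fact for a half metal was noted in Ref. [6].

Given $H$, the torques

$$\tau_{n1}=-2\sum_{b<c}B_{bc}\,\mathrm{Im}(\psi_{nb}^*\psi_{nc})$$

are thus jointly Gaussian with zero mean. Summing over the independent elements of $B$ gives

$$\mathbb E(\tau_{n1}\tau_{m1}\mid H)=\delta_{nm}-|\psi_n^T\psi_m|^2 . \tag{7}$$

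For a single normalized eigenvector $\psi=(u_\uparrow,u_\downarrow)$, define

$$q_\sigma=u_\sigma^\dagger u_\sigma,\qquad r_\sigma=|u_\sigma^Tu_\sigma| . \tag{8}$$

The spin of the level along the majority direction is $(q_\uparrow-q_\downarrow)/2$. The ratio $r_\sigma/q_\sigma$ measures how nearly real the orbital $u_\sigma$ is.

The spin-conserving blocks contribute independently to the two torque components, each with variance $\sum_\sigma(q_\sigma^2-r_\sigma^2)$. The spin-flip block contributes the vector $(2\,\mathrm{Im}f,-2\,\mathrm{Re}f)$, where $f=u_\uparrow^\dagger A^3_{\uparrow\downarrow}u_\downarrow$. Since $\mathbb E|f|^2=q_\uparrow q_\downarrow$ and $|\mathbb Ef^2|=r_\uparrow r_\downarrow$, the principal variances of $\vec\tau$ are $1-(r_\uparrow\pm r_\downarrow)^2$.

The ensemble is invariant under a relative phase rotation of the two bands, which rotates $\mathbb Ef^2$. The principal axes are therefore uniformly distributed. Averaging over them gives

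$$\mathbb E\big(e^{i\vec k\cdot\vec\tau}\mid q_\uparrow,r_\uparrow,r_\downarrow\big)=e^{-k^2(1-r_\uparrow^2-r_\downarrow^2)/2}\,I_0(k^2r_\uparrow r_\downarrow), \tag{9}$$

where $I_0$ is a modified Bessel function. It remains to find the distribution of $(q_\uparrow,r_\uparrow,r_\downarrow)$.

### C. Exact distribution

For each band, with the index $\sigma$ suppressed, put

$$g_{1,2}=\frac{q\pm r}{2},\qquad p=g_1g_2=\frac{q^2-r^2}{4},\qquad \gamma=\frac pq . \tag{10}$$

Introduce two real variables $\mu$ and $\kappa$, and write

$$h=a^2-\kappa^2,\qquad m_k=\mu g_k-\kappa,\qquad Y_k=m_k^2+g_k+h .$$

We need three polynomials,

$$\begin{aligned}
Z&=Y_1Y_2+2\gamma(m_1m_2+h)+3\gamma^2,\\
J&=g_1^2m_1Y_2+g_2^2m_2Y_1+\gamma(g_1^2m_2+g_2^2m_1),\\
U&=g_1^4Y_2+g_2^4Y_1+2p^2m_1m_2,
\end{aligned} \tag{11}$$

and the notation

$$[F]=\int_{-a}^{a}d\kappa\,h\,e^{-2\kappa\mu}F,\qquad \Phi=\frac{e^{-a^2/(2\gamma)}}{p^3\sqrt q}. \tag{12}$$

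The integrals $[Z]$, $[J]$ and $[U]$ are elementary.

Let $\varrho\,dq_\uparrow dp_\uparrow dp_\downarrow$ be the mean number of levels per unit energy at $E=0$ with the given parameters. The domain is $q_\uparrow+q_\downarrow=1$, $q_\sigma>0$ and $0<p_\sigma\le q_\sigma^2/4$. **For all $a_\uparrow,a_\downarrow>0$, this density converges as $N\to\infty$, pointwise and in $L^1$, to**

$$\boxed{\;\varrho=\frac{\Phi_\uparrow\Phi_\downarrow}{128\pi^2}\int_{-\infty}^{\infty}d\mu\,\mu^2e^{-\mu^2/2}\Big([U_\uparrow][Z_\downarrow]+[Z_\uparrow][U_\downarrow]+2[J_\uparrow][J_\downarrow]\Big).\;} \tag{13}$$

The probability density $P$ is $\varrho$ divided by its integral, the mean level density. We use the standard value $1/\delta=\lambda/\pi$ for the latter. It is recovered directly from Eq. (13) in each limit studied in Section IV.

### D. Derivation

*Separation of the bands.* Write $H=E\psi\psi^\dagger+H_\perp$, where $\perp$ denotes restriction to the orthogonal complement of $\psi$. Counting each matrix once per eigenpair, Lebesgue measure becomes

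$$\frac{\pi^{M-1}}{(M-1)!}\,{\det}^2(H_\perp-E)\,dE\,d\psi\,dH_\perp ,$$

with $d\psi$ the uniform probability measure on the unit sphere. At $E=0$ we have $X\psi=-S\psi$, while $X_\perp$ remains a GUE matrix. Inserting the Gaussian density of $X$ gives the eigenpair density

$$\varrho_N(\psi)=\frac{2^{1-M}}{(M-1)!\sqrt{4\pi}}\;\mathbb E\Big\{e^{-|S\psi|^2/2+(\psi^\dagger S\psi)^2/4}\,{\det}^2(S_\perp+X_\perp)\Big\}. \tag{14}$$

Let $y,z,\mu$ be independent standard Gaussians, and set $x_{1,2}=i(z\pm\mu)$. We use two identities:

$$\begin{aligned}
e^{-|S\psi|^2/2+(\psi^\dagger S\psi)^2/4}&=\sqrt2\;\mathbb E_y\,e^{-|(S-y)\psi|^2/2},\\
\mathbb E_X{\det}^2(S_\perp+X_\perp)&=\mathbb E_{z,\mu}\,\mu^2\det(S_\perp+x_1)\det(S_\perp+x_2).
\end{aligned} \tag{15}$$

The first is a Gaussian integral. The second is the GUE duality formula [13], in which $z\pm\mu$ are the eigenvalues of a $2\times2$ GUE matrix.

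Put $\Gamma_\sigma=\mathrm{Re}(u_\sigma u_\sigma^\dagger)$ and $\Gamma=\Gamma_\uparrow\oplus\Gamma_\downarrow$. Because $S$ is symmetric and block diagonal, $|(S-y)\psi|^2=\mathrm{Tr}\,\Gamma(S-y)^2$ and

$$\det(S_\perp+x)=\psi^\dagger\mathrm{adj}(S+x)\,\psi=\partial_t\det(S+x+t\Gamma)\big|_{t=0}.$$

The average over $S$ now factorizes:

$$\begin{aligned}
\varrho_N(\psi)&=\frac{2^{1-M}}{(M-1)!\sqrt{2\pi}}\;\mathbb E_{y,z,\mu}\,\mu^2\,\partial_{t_1}\partial_{t_2}(D_\uparrow D_\downarrow)\big|_{t_1=t_2=0},\\
D_\sigma&=\mathbb E\,e^{-\mathrm{Tr}\,\Gamma_\sigma(S_\sigma-y)^2/2}\prod_{j=1,2}\det(S_\sigma+x_j+t_j\Gamma_\sigma).
\end{aligned} \tag{16}$$

*Reduction to $2\times2$ matrices.* Consider one band and drop $\sigma$. Choose the phase of $u$ so that $u^Tu=r$. Then $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ are orthogonal, with squared lengths $g_1$ and $g_2$. By orthogonal invariance we may take $\Gamma=g\oplus0$, where $g=\mathrm{diag}(g_1,g_2)$.

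Split $S$ into its $2\times2$ corner $C$, an $N'\times2$ block $V$, and a GOE matrix $S'$ of size $N'=N-2$. The exponential in $D$ only reweights the Gaussian entries of $C$ and $V$. Its mean is

$$\begin{aligned}
T&=(1+sq)^{-1/2}\prod_k(1+sg_k)^{-N'/2}(1+2sg_k)^{-1/2}e^{-g_ky^2/(2+4sg_k)}\\
&\simeq\tfrac12\,s^{-N'-3/2}\,p^{-(N'+1)/2}\,q^{-1/2}\,e^{-a^2/(2\gamma)}.
\end{aligned} \tag{17}$$

After reweighting, the entries remain independent. As $N\to\infty$, the variables $V_{bk}$ and $C_{kk}-y$ become centered with variance $1/g_k$, and $C_{12}$ has variance $1/q$. Taking a Schur complement and rescaling by $g^{1/2}$, we get

$$\det(S+x_j+t_j\Gamma)=p^{-1}\det(S'+x_j)\det(K_j-W_j), \tag{18}$$

where

$$K_j=\nu+(y+x_j)g+t_jg^2,\qquad W_j=\sum_bG_{jb}v_bv_b^T,\qquad G_{jb}=\frac1{e_b+x_j}.$$

The $e_b$ are the eigenvalues of $S'$. In the limit, the $v_b$ are independent standard Gaussian vectors in the plane. The symmetric matrix $\nu$ has independent centered Gaussian entries $\nu_{11},\nu_{22},\nu_{12}$, with variances $g_1,g_2,\gamma$.

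*Average over the $v_b$.* For $2\times2$ matrices,

$$\det(K-W)=\det K-\mathrm{Tr}(W\,\mathrm{adj}K)+\det W,$$

and

$$\det W_j=\tfrac12\sum_{b\ne c}G_{jb}G_{jc}(v_b\times v_c)^2.$$

For distinct indices, the required Gaussian moments are

$$\mathbb E(v_b\times v_c)^2=2,\qquad \mathbb E(v_b\times v_c)^2v_bv_b^T=4\cdot\mathbf 1,$$

$$\mathbb E(v_b\times v_c)^2(v_b\times v_d)^2=8,\qquad \mathbb E(v_b\times v_c)^4=24.$$

As in Ref. [12], we express the resulting sums through derivatives of $\Pi=\det(S'+x_1)\det(S'+x_2)$. The operator $\partial_j=\partial/\partial x_j$ deletes one eigenvalue factor from the $j$th determinant. The operator $\mathcal L=(\partial_1-\partial_2)/(x_2-x_1)$ deletes the same eigenvalue from both, since $\mathcal L\Pi=\Pi\sum_bG_{1b}G_{2b}$. Sorting terms by their shared indices gives, for symmetric matrices $Q$ and $Q'$,

$$\begin{aligned}
\Pi\,\mathbb EW_j&=\partial_j\Pi\cdot\mathbf 1,\\
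\Pi\,\mathbb E\det W_j&=\partial_j^2\Pi,\\
\Pi\,\mathbb E\,\mathrm{Tr}(QW_1)\mathrm{Tr}(Q'W_2)&=\big(\mathrm{Tr}Q\,\mathrm{Tr}Q'\,\partial_1\partial_2+2\,\mathrm{Tr}(QQ')\mathcal L\big)\Pi,\\
\Pi\,\mathbb E\,W_2\det W_1&=(\partial_1^2\partial_2+2\partial_1\mathcal L)\Pi\cdot\mathbf 1,\\
\Pi\,\mathbb E\det W_1\det W_2&=(\partial_1^2\partial_2^2+4\partial_1\partial_2\mathcal L+6\mathcal L^2)\Pi .
\end{aligned} \tag{19}$$

The fourth line also holds with 1 and 2 exchanged. In the last line, terms with zero, one and two shared indices must have weights 1, 2 and 6. The three operators supply $(1,1,1)$, $(0,1,2)$ and $(0,0,3)$ respectively.

*Average over $S'$.* Put $\bar x=(x_1+x_2)/2$ and $\eta=(x_1-x_2)/2$. At fixed variance $s$, the generating function of Kösters [14] reads

$$\sum_{N'\ge0}\frac{\zeta^{N'}\,\mathbb E\Pi}{N'!\,s^{N'}}=\frac{1}{(1-\zeta)^{5/2}(1+\zeta)^{1/2}}\exp\Big(\frac{\bar x^2\zeta}{s(1+\zeta)}-\frac{\eta^2\zeta}{s(1-\zeta)}\Big). \tag{20}$$

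The coefficient of $\eta^{2j}\bar x^{2l}\zeta^{N'}$ is $(-1)^jc_{jl}/(j!\,l!\,s^{j+l})$. Here $c_{jl}$ is the coefficient of $\zeta^{N'-j-l}$ in $(1-\zeta)^{-5/2-j}(1+\zeta)^{-1/2-l}$. The singularities at $\zeta=\pm1$ give

$$c_{j0}\simeq \frac{N^{3/2+j}}{\sqrt2\,\Gamma(\frac52+j)},\qquad c_{jl}=o(N^{3/2+j+l})\quad(l\ge1).$$

Termwise comparison with $(1-\zeta^2)^{-1/2}(1-\zeta)^{-2-j-l}$ also gives the uniform bound $|c_{jl}|\le \mathrm{const}\cdot N^{3/2+j+l}/(j+l)!$. We may therefore take the limit term by term:

$$\frac{\mathbb E\Pi}{N'!\,s^{N'+3/2}}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-a}^ad\kappa\,h\,e^{2i\kappa\eta}. \tag{21}$$

The same bound shows that the left side, and its images under the operators in Eq. (19), converge locally uniformly. It also shows that they grow at most exponentially in $|\bar x|+|\eta|$, uniformly in $N$.

Integration by parts gives

$$\mathcal L\int h^je^{2i\kappa\eta}\,d\kappa=\frac1{j+1}\int h^{j+1}e^{2i\kappa\eta}\,d\kappa .$$

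Under the integral in Eq. (21), we can thus substitute

$$\partial_1\to i\kappa,\qquad \partial_2\to-i\kappa,\qquad \mathcal L\to h/2,\qquad \mathcal L^2\to h^2/6 .$$

With $L_1=K_1-i\kappa$ and $L_2=K_2+i\kappa$, the terms of $\det(K_1-W_1)\det(K_2-W_2)$ then collect into

$$\det L_1\det L_2+h\,\mathrm{Tr}(L_1L_2)+h^2 .$$

*Remaining averages.* In both bands, $y$ and $z$ now occur only in polynomials of $y+iz$. All positive powers of $y+iz$ have zero mean, so we set it to zero. Since $\eta=i\mu$, the $\kappa$ integral is the bracket of Eq. (12).

The diagonal entries of $L_1-\nu$ and $L_2-\nu$ are $l_k=im_k+t_1g_k^2$ and $l_k'=-im_k+t_2g_k^2$. Averaging over $\nu$ gives

$$\begin{aligned}
R&=\prod_k(l_kl_k'+g_k+h)-\gamma(l_1l_2+l_1'l_2'-2h)+3\gamma^2\\
&=Z-i(t_1-t_2)J+t_1t_2U+O(t_1^2)+O(t_2^2).
\end{aligned} \tag{22}$$

Combining Eqs. (17), (18) and (21), each factor in Eq. (16) can be replaced by

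$$D\simeq\frac{N'!}{2\sqrt{2\pi}}\,p^{-(N+3)/2}q^{-1/2}e^{-a^2/(2\gamma)}\,[R]. \tag{23}$$

Finally we need the distribution of $(q_\uparrow,p_\uparrow,p_\downarrow)$ under $d\psi$. For two standard Gaussian vectors in $\mathbb R^N$, the trace $q$ and determinant $p$ of their Gram matrix have the Wishart density $p^{(N-3)/2}e^{-q/2}/(4N'!)$. Taking one such pair per band and integrating out the total norm gives

$$d\psi\longrightarrow\frac{2^M(M-1)!}{16\,(N'!)^2}\,(p_\uparrow p_\downarrow)^{(N-3)/2}\,dq_\uparrow dp_\uparrow dp_\downarrow . \tag{24}$$

In the product of Eqs. (16), (23) and (24), all dependence on $N$ cancels. The result is Eq. (13).

*Exchange of limits.* At finite $N$, the reweighted means are bounded by $|y|$ and the variances by $1/g_2$. The Gaussian averages still involve only the operators of Eq. (19), with coefficients polynomial in these means and variances. Negative powers of $g_k$ are absorbed by the factors $(1+a^2/(Ng_k))^{-N'/2}$ in $T$. For large $N$, these factors are bounded by a constant times any fixed power of $g_k$.

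Together with the exponential bound following Eq. (21), this justifies dominated convergence in $y,z,\mu$. It also bounds the density uniformly on its bounded domain, which proves convergence in $L^1$.

## IV. Fluctuations of anisotropy and spin

Equation (9) gives the mean-square torque as

$$\langle\tau_1^2\rangle=w^2\langle1-r_\uparrow^2-r_\downarrow^2\rangle=w^2\langle2q_\uparrow q_\downarrow+4p_\uparrow+4p_\downarrow\rangle . \tag{25}$$

The estimate of Ref. [6] is $\langle|\vec\tau|^2\rangle=2w^2$ in our notation. Equation (25) shows that this value is an upper bound at every coupling.

To control limits at bounded $a$, we use the following consequence of Eq. (11) and of $\gamma\le g_2\le2\gamma$:

$$|Z|,\,|J|,\,|U|\le \mathrm{const}\cdot(1+\mu^4)(a^2+\gamma)(a^2+q). \tag{26}$$

### A. Half metals

The limit $a_\uparrow\to0$ provides a check against a known result. The majority variables $q$ and $\gamma$ are then of order $a_\uparrow^2$. In that band $J$ and $U$ are negligible, and

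$$Z\simeq a^4+a^2q+\gamma(2a^2+q)+3\gamma^2 .$$

Integrating first over $q>4\gamma$ and then over $x=a^2/\gamma$, we find

$$\int dq\,dp\,\Phi[Z]\to\frac43\int_0^\infty dx\,e^{-x/2}\Big(\frac{x^{5/2}}{12}+\frac{7x^{3/2}}6+\frac{5x^{1/2}}4\Big)=8\sqrt{2\pi}. \tag{27}$$

In the minority band $q=1$. With $a=a_\downarrow$,

$$U=a^2(1-4p)+p(1-2\kappa\mu)+p^2(2a^2-3+4\kappa\mu+\mu^2+2\kappa^2).$$

After the $\mu$ integration, the $p^2$ term is proportional to the total derivative $\partial_\kappa(h^2\kappa e^{2\kappa^2})$ and drops out. The rest gives

$$P(p)=\frac{a^2b_0+p\,b_1}{8a\,p^3}\,e^{-a^2/(2p)}, \tag{28}$$

where

$$b_0=2\int_{-a}^a\kappa^2e^{2\kappa^2}d\kappa,\qquad b_1=4a^3e^{2a^2}-(2+4a^2)b_0 .$$

This integrates to one over $0<p<1/4$ for every $a$. It is the distribution of the phase rigidity $r^2=1-4p$ found in Ref. [8].

### B. Weak coupling

Let $\lambda\to0$ at fixed $a_\uparrow/a_\downarrow$. For fixed $0<q<1$, the variable $\gamma$ is of order $a^2$, and

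$$(Z,J,U)\simeq(a^2+\gamma)\,\big(q+\mu^2q^2,\ \mu q^3,\ q^4\big).$$

We also have

$$[1]\simeq\frac{4a^3}{3},\qquad \int dp\,\Phi\,(a^2+\gamma)\simeq\frac{6}{a^2q^{5/2}} .$$

The Gaussian average of the remaining factor in Eq. (13), including $\mu^2$, is

$$q_\uparrow q_\downarrow(q_\uparrow^3+q_\downarrow^3+3q_\uparrow q_\downarrow)=q_\uparrow q_\downarrow .$$

The spin distribution away from the endpoints is therefore

$$P(q_\uparrow)\simeq\frac{a_\uparrow a_\downarrow}{\sqrt{2\pi}\,\lambda}\,(q_\uparrow q_\downarrow)^{-3/2}. \tag{29}$$

Near $q_\sigma=1$ we instead use Eq. (27) for the other band. This gives a peak of weight $a_\sigma/\lambda$, as expected for nearly pure spin states.

By Eq. (26), the density is bounded everywhere by a constant times the right side of Eq. (29), multiplied by $\prod_\sigma e^{-a_\sigma^2/(2q_\sigma)}$. We may thus use Eq. (29) to compute $\langle q_\uparrow q_\downarrow\rangle$. Inserting a factor $p\le\gamma$ in the same estimate gives $\langle p_\sigma\rangle=O(\lambda^2\ln\lambda^{-1})$. Equation (25) becomes

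$$\langle\tau_1^2\rangle\simeq\sqrt{2\pi}\,\frac{a_\uparrow a_\downarrow}{\lambda}\,w^2=\frac{\sqrt{2\pi^3}\;w^3}{\delta_\uparrow+\delta_\downarrow}. \tag{30}$$

A typical torque is of order $w^2/\delta$, by Eq. (6), but the root mean square scales as $w^{3/2}$. It is dominated by the fraction of levels, of order $\lambda$, whose spin is strongly mixed. The root mean square therefore overstates the anisotropy of a typical level in a very small particle.

### C. Strong coupling

Now let $\lambda\to\infty$ at fixed $a_\uparrow/a_\downarrow$. The exponent in Eq. (13) is

$$-\frac{\mu^2}2-2\mu(\kappa_\uparrow+\kappa_\downarrow)-\sum_\sigma\frac{2a_\sigma^2q_\sigma}{q_\sigma^2-r_\sigma^2}.$$

The first two terms together are at most $2\lambda^2$. The sum over $\sigma$ is at least $2\lambda^2$, by the Cauchy–Schwarz inequality. Both bounds are attained only at

$$\mu=\pm2\lambda,\qquad \kappa_\sigma=\mp a_\sigma,\qquad q_\sigma=a_\sigma/\lambda,\qquad r_\sigma=0 .$$

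The polynomial prefactor has the nonzero leading value $16a_\uparrow^4a_\downarrow^4/\lambda^2$ there. Laplace's method applies and gives $\int\varrho\simeq\lambda/\pi$.

For a deviation $\Delta q$ of $q_\uparrow$ and small $r_\sigma$, the exponent is

$$-\frac{2\lambda^4}{a_\uparrow a_\downarrow}\,\Delta q^2-\sum_\sigma\frac{2\lambda^3}{a_\sigma}\,r_\sigma^2 .$$

The measure is flat in $r_\sigma^2$. Hence $q_\uparrow$ is asymptotically Gaussian, and each $r_\sigma^2$ is exponential with mean $a_\sigma/(2\lambda^3)$. The torque becomes Gaussian, and

$$1-\frac{\langle\tau_1^2\rangle}{w^2}\simeq\frac1{2\lambda^2},\qquad \frac{\mathrm{Var}\,q_\uparrow}{\langle q_\uparrow\rangle^2}\simeq\frac{\delta_\uparrow}{\delta_\downarrow}\,\frac1{4\lambda^2}. \tag{31}$$

### D. Dependence on electron number

At fixed exchange field, adding an electron to level $n$ changes the total energy by $\epsilon_n(\hat\Omega)$ [4]. Equations (9) and (13) thus describe the change in the slope of the anisotropy energy when a level at the Fermi energy is filled.

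Equation (7) describes successive additions. It holds for any $N$ and any $H^0$. Every off-diagonal covariance is nonpositive, and completeness gives $\sum_m|\psi_n^T\psi_m|^2=1$. Therefore

$$\sum_{m\ne n}\langle\tau_{n1}\tau_{m1}\rangle=-\langle\tau_{n1}^2\rangle , \tag{32}$$

and filling a set $\mathcal I$ of levels produces a total torque with variance

$$\mathrm{Var}\sum_{n\in\mathcal I}\tau_{n1}=w^2\sum_{n\in\mathcal I,\;m\notin\mathcal I}\langle|\psi_n^T\psi_m|^2\rangle\le\sum_{n\in\mathcal I}\langle\tau_{n1}^2\rangle . \tag{33}$$

Level anisotropies in this model cannot be independent. When the negative sum in Eq. (32) is shared among many levels, however, each covariance is small. This is consistent with Ref. [4], which resolved no pair correlation but noticed cancellations within groups of levels.

### E. Dependence on particle size

The sum rule of Ref. [4] gives $w^2\approx\xi_d^2/(27\mathcal N_a)$ for $\mathcal N_a$ atoms with atomic spin-orbit constant $\xi_d$. For cobalt, that work uses $\xi_d=82$ meV and finds $\delta_\downarrow=4.9$ meV and $\delta_\uparrow=50$ meV at $\mathcal N_a=143$. Since $\delta_\sigma\propto1/\mathcal N_a$, we obtain $\lambda^2\approx\mathcal N_a/166$.

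The two quantities in Eq. (31) are then about $80/\mathcal N_a$ and $420/\mathcal N_a$. These are leading-order estimates from rough material parameters. They indicate that in a 1000-atom particle the torque variance is within about 10% of its limit, while the majority-spin weight still fluctuates by more than half its mean.

The ratio of the two size scales is $\delta_\uparrow/(2\delta_\downarrow)\approx5$. Reference [4] attributed the breadth of the crossover to numerical factors. Equation (31) identifies a parametric source of breadth, which grows without bound as the metal approaches half-metallicity.

## V. Conclusions

We have obtained the joint distribution of quasiparticle spin and anisotropy torque in a two-band random-matrix ferromagnet, for arbitrary spin-orbit strength and band polarization. It covers the crossover identified in Ref. [4], which lies outside the perturbative treatment of Ref. [5] and the half-metal estimate of Ref. [6]. Its consequences include a nonanalytic weak-coupling width and separate size scales for anisotropy and spin mixing. We have also shown that the torques of different levels are anticorrelated at every coupling.

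Two limitations remain. First, the model assumes an irregular particle with statistically isotropic spin-orbit scattering, so it should not be expected to reproduce the shape effects of highly symmetric clusters. Second, the torque determines the energy difference between widely separated orientations only at weak coupling, through Eq. (5). We have not derived the distribution of that difference at intermediate coupling, which requires the joint statistics of two orientations.
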